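# The Guan–Li–Zhou estimate from Hörmander's theorem with a weight in one variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the Guan–Li–Zhou estimate for weighted $L^2$ norms near the singularities of a plurisubharmonic function $\varphi$, with a smaller constant. The function $\varphi$ is used only to define a Hartogs domain. On that domain we apply Hörmander's classical theorem, with a smooth cutoff and a smooth weight that depend only on the added variable. The proof needs no twisted estimate, no differential equation for auxiliary weights, no regularization of $\varphi$ and no passage to a limit.

## 1. Introduction

### The theorem

Let $D\subset\mathbb C^n$ be a bounded pseudoconvex domain containing the origin $o$. Let $\varphi\not\equiv-\infty$ be a negative plurisubharmonic (psh) function on $D$. The multiplier ideal $\mathscr I(\varphi)_o$ consists of the germs $F\in\mathcal O_o$ for which $|F|^2e^{-\varphi}$ is integrable near $o$.

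Integrals are taken with respect to Lebesgue measure, and $a_+=\max(a,0)$. For a tuple $f=(f_1,\dots,f_N)$ put $|f|^2=\sum|f_k|^2$ and $\|f\|^2=\int_D|f|^2$. Let $A^2(D)$ be the space of holomorphic functions of finite norm.

For an ideal $I\subset\mathcal O_o$, let $(e_k)_{k\ge1}$ be an orthonormal basis of the closed subspace
$$\mathcal H_I=\{F\in A^2(D):(F,o)\in I\},$$
and put $K=\sum_{k\ge1}|e_k|^2$. Fix any neighbourhood $U_0\Subset D$ of $o$, integer $k_0\geq 1$ and constant $C_0>1$ such that
$$K\le C_0\sum_{k=1}^{k_0}|e_k|^2\quad\text{on }U_0. \tag{1}$$
These are data of the theorem. For completeness, their existence is reproved in §3.2.

**Theorem 1** (Guan–Li–Zhou [GLZ, Theorem 1.1]). *Suppose that $\varphi(o)=-\infty$ and $\mathscr I(\varphi)_o\subset I$. For $t_0,\varepsilon_0>0$ put*
$$L=\frac{e^{(1+\varepsilon_0)(t_0+1)}}{\varepsilon_0},\qquad m=\sum_{k=1}^{k_0}\int_{\{\varphi<-t_0\}}|e_k|^2,\qquad C=\Big[(LC_0m)^{-1/2}-1-L^{-1/2}\Big]^{-1}.$$
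*If $C>0$, then*
$$\int_{U_0\cap\{\varphi<-(t_0+1)\}}Ke^{-\varphi}<C^2 .$$

Here $m>0$, because $\{\varphi<-t_0\}$ is open and contains $o$.

### Earlier work

The only earlier proof of Theorem 1 that I know is that of Guan, Li and Zhou. Its analytic content lies in [GLZ, Lemma 2.2], which is quoted without proof from work of Guan and Zhou (see [GZ2]). That lemma solves a $\bar\partial$-equation in which the cutoff and the weight are both functions of the singular function $\varphi$. Its proof uses a twisted $L^2$ estimate of Ohsawa–Takegoshi type, a system of ordinary differential equations for the twisting factors, smooth approximation of the weights and the cutoff, and successive limits.

The related strong openness theorem [GZ1] and Demailly–Kollár semicontinuity theorem [DK] have been reproved in several ways.

- Chen [C1] proved openness, and semicontinuity under an additional hypothesis, by approximating holomorphic functions with the Donnelly–Fefferman estimate.
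- Nguyen and Wang [NW] proved a Hörmander-type "jet selection theorem" and deduced semicontinuity from it. A Donnelly–Fefferman version gives them strong openness.
- Chen's lectures [C2, §3.1] give a short derivation of strong openness in connection with the stability of weighted Bergman kernels. He credits L. Zhang and Z. Zhang with finding that connection independently.
- Takakura [T] derives sharp effective openness from a sharp $L^2$ division theorem, which splits a holomorphic function into summands with separate weighted bounds. Its proof uses a twisted estimate, an ODE system and regularization.

Thus it is known that the qualitative theorems do not need the Guan–Zhou lemma. To my knowledge, these works do not give the explicit inequality of Theorem 1.

### What is new

The new contribution is the proof in §2. It replaces the Guan–Zhou lemma by Lemma 2, which is proved in full. Since $\varphi$ enters the $\bar\partial$-problem only through the domain, it is never differentiated and never has to be smoothed. The whole curvature computation is the Laplacian of one radial function on $\mathbb C^*$.

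The proof covers all $t_0,\varepsilon_0>0$ and gives a stronger statement: the term $L^{-1/2}$ can be deleted from $C$, in both the hypothesis and the bound, with $\le$ in place of $<$.

Section 3 is not needed for Theorem 1. It derives an asymptotically sharp form of the estimate from the same lemma. It then recovers the convergence theorem of [GLZ] without assuming strong openness, which [GLZ] uses as an input.

Three ideas are borrowed. Encoding a weight by a Hartogs domain is the Forelli–Rudin construction [L]; see [Ho] for a use of Hartogs domains in $L^2$ extension. Matching the cutoff with the derivative of a weight is familiar from [GZ2]. The final absorption step (6) is that of [GLZ].

## 2. The proof

We use two textbook facts. The first is that a sublevel set $\{v<0\}$ of a psh function on a pseudoconvex domain is pseudoconvex. The second is Hörmander's theorem [H] for smooth weights, in its usual form [D, Chapter VIII, Theorem 6.1].

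> **(H)** Let $\Omega$ be a pseudoconvex domain, bounded or not, and let $\psi$ be a smooth psh function on $\Omega$. Let $\alpha$ be a smooth $\bar\partial$-closed $(0,1)$-form with $i\bar\alpha\wedge\alpha\le Q\,i\partial\bar\partial\psi$, where $Q\ge0$ and $\int_\Omega Qe^{-\psi}<\infty$. Then $\bar\partial u=\alpha$ has a solution with $\int_\Omega|u|^2e^{-\psi}\le\int_\Omega Qe^{-\psi}$.

If $\psi$ depends on a single coordinate $w$ and $\alpha=a\,d\bar w$, the pointwise hypothesis reads $|a|^2\le Q\,\psi_{w\bar w}$. This is the only case we need.

**Lemma 2.** *Let $t,\varepsilon>0$ and $R>e^t$. Every $f\in A^2(D)^N$ can be written as $f=g+h$, with $g,h$ holomorphic on $D$ and*
$$\int_D|g|^2(e^{-\varphi}-R)_+\;+\;\frac{\|h\|^2}{(1+\varepsilon)R^{\varepsilon}}\;\le\;\frac R\varepsilon\int_{\{\varphi<-t\}}|f|^2. \tag{2}$$

*Proof.* By summing over components, we may assume $N=1$. The domain
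$$\Omega=\{(z,w)\in D\times\mathbb C:\ 0<|w|^2<e^{-\varphi(z)}\}$$
is pseudoconvex, being the set $\{\varphi(z)+\log|w|^2<0\}$ in $D\times\mathbb C^*$. Write $x=|w|^2$. For radial functions, area measure in $w$ is $\pi\,dx$.

Take a smooth nonincreasing function $\chi(x)$ with $\chi=1$ for $x\le e^t$ and $\chi=0$ for $x\ge R$. Put
$$\psi(w)=\varepsilon\int_x^\infty\chi(s)\,\frac{ds}s\ \ge 0.$$
Then
$$\psi_{w\bar w}=-\varepsilon\chi'(x)\ge0,\qquad \bar\partial(\chi f)=f(z)\,\chi'(x)\,w\,d\bar w .$$
So we may take $Q=\varepsilon^{-1}|f|^2\,x\,|\chi'(x)|$ in (H).

At a point of $\Omega$ where $Q\ne0$ we have $e^t<x<e^{-\varphi(z)}$, and hence $\varphi(z)<-t$. Also $\int_0^\infty x|\chi'|\,dx\le R$. Therefore the solution $u$ of $\bar\partial u=\bar\partial(\chi f)$ with least norm in $L^2(\Omega,e^{-\psi})$ satisfies
$$\frac1\pi\int_\Omega|u|^2e^{-\psi}\le\frac R\varepsilon\int_{\{\varphi<-t\}}|f|^2. \tag{3}$$

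The rotations $w\mapsto e^{i\theta}w$ preserve $\Omega$, $\psi$ and $\chi f$. The solution of least norm is unique, so they preserve $u$. The holomorphic function $g=\chi f-u$ is thus rotation invariant on each fibre of $\Omega$. The fibres are punctured discs, so $g$ depends on $z$ alone.

Put $h=f-g$ and consider two disjoint parts of $\Omega$.

- On $\{R<x<e^{-\varphi(z)}\}$ we have $u=-g$ and $\psi=0$.
- On $D\times\{0<x<1\}$, which lies in $\Omega$ because $\varphi<0$, we have $u=h$ and $e^{-\psi}\ge(x/R)^\varepsilon$.

Keep only these two parts on the left of (3) and integrate in $x$. This gives (2). ∎

Suppose now that $\mathscr I(\varphi)_o\subset I$ and $f\in\mathcal H_I^N$. By (2), $h$ and $g=f-h$ are square integrable. Since $e^{-\varphi}\le R+(e^{-\varphi}-R)_+$, (2) also gives $\int_D|g|^2e^{-\varphi}<\infty$. Hence $g\in\mathcal H_I^N$, and so $h\in\mathcal H_I^N$. Expanding the components of $h$ in the basis $(e_k)$ and applying the Cauchy–Schwarz inequality, we get
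$$|h|\le\|h\|\sqrt K\quad\text{on }D. \tag{4}$$

**Proof of Theorem 1.** Apply Lemma 2 to $f=(e_1,\dots,e_{k_0})$ with $t=t_0$, $\varepsilon=\varepsilon_0$ and $R=\frac12e^{t+1}>e^t$. Then $L=(2R)^{1+\varepsilon}/\varepsilon$.

On $S=U_0\cap\{\varphi<-(t+1)\}$ we have $e^{-\varphi}>2R$, so $e^{-\varphi}\le2(e^{-\varphi}-R)$. Using also $1+\varepsilon\le2^{1+\varepsilon}$, we obtain from (2)
$$\int_S|g|^2e^{-\varphi}\le\frac{2R}\varepsilon\,m\le Lm,\qquad \|h\|^2\le\frac{(1+\varepsilon)R^{1+\varepsilon}}{\varepsilon}\,m\le Lm. \tag{5}$$
By (1), (4) and (5),
$$|g|\ge|f|-|h|\ge\big(C_0^{-1/2}-\sqrt{Lm}\big)\sqrt K\quad\text{on }U_0. \tag{6}$$
The bracket is positive, because $C>0$ implies $LC_0m<1$. Square (6), multiply by $e^{-\varphi}$ and integrate over $S$. By (5),
$$\int_SKe^{-\varphi}\le\frac{Lm}{\big(C_0^{-1/2}-\sqrt{Lm}\big)^2}=\Big[(LC_0m)^{-1/2}-1\Big]^{-2}<C^2 .\qquad∎$$

## 3. Complements

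### 3.1. An asymptotically sharp form

Using the two terms of (2) together gives a better bound.

**Theorem 3.** *Suppose that $\mathscr I(\varphi)_o\subset I$, that $f\in\mathcal H_I^N$, and that $K\le C_0|f|^2$ on an open set $U\subset D$. Let $t,\varepsilon>0$ and put $\mu=C_0\int_{\{\varphi<-t\}}|f|^2$. Then*
$$\int_UK\,(e^{-\varphi}-e^t)_+\le\frac{e^t\mu}{\varepsilon-(1+\varepsilon)e^{(1+\varepsilon)t}\mu} \tag{7}$$
*whenever the denominator is positive.*

*Proof.* Take $R>e^t$ so close to $e^t$ that $bR\mu<\varepsilon$, where $b=(1+\varepsilon)R^\varepsilon$. With $g,h$ as in Lemma 2, put
$$J=\int_UK(e^{-\varphi}-R)_+,\qquad G=\int_U|g|^2(e^{-\varphi}-R)_+ .$$
By (2), $C_0(G+\|h\|^2/b)\le R\mu/\varepsilon$. In particular $C_0\|h\|^2<1$. By (4),
$$C_0^{-1/2}\sqrt K\le|g|+\|h\|\sqrt K\quad\text{on }U.$$
This shows first that $J<\infty$. The Minkowski and Cauchy–Schwarz inequalities then give
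$$J\le C_0\big(\sqrt G+\|h\|\sqrt J\big)^2\le C_0\Big(G+\frac{\|h\|^2}b\Big)(1+bJ)\le\frac{R\mu}\varepsilon(1+bJ).$$
Hence $J\le R\mu/(\varepsilon-bR\mu)$. Let $R\downarrow e^t$ and use monotone convergence. ∎

**Sharpness.** For no $\varepsilon>0$ can the right side of (7) be multiplied by a constant less than $1$. To see this, let $D$ be the unit disc and take
$$I=\mathcal O_o,\qquad f=\pi^{-1/2},\qquad U=\{|z|<r\},\qquad \varphi=\frac{\log|z|^2}{1+\delta},$$
where $0<r<1$ and $\delta>\varepsilon$. Here $K=\pi^{-1}(1-|z|^2)^{-2}$, so we may take $C_0=(1-r^2)^{-2}$, and then $\mu=C_0e^{-(1+\delta)t}$. For large $t$ the left side of (7) is at least
$$\int_0^{e^{-(1+\delta)t}}\big(y^{-1/(1+\delta)}-e^t\big)\,dy=\frac{e^{-\delta t}}\delta .$$
The right side is asymptotic to $C_0e^{-\delta t}/\varepsilon$ as $t\to\infty$. The ratio $\varepsilon/(C_0\delta)$ tends to $1$ as $r\downarrow0$ and $\delta\downarrow\varepsilon$.

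### 3.2. Existence of the data in (1)

**Lemma 4.** *Let $f\in\mathcal O(D)^N$. Suppose that the germ at $o$ of every $F\in\mathcal H_I$ lies in the ideal generated by $f_1,\dots,f_N$. Then $K\le C_0|f|^2$ near $o$, for some constant $C_0$.*

*Proof.* The sets
$$\{F\in\mathcal H_I:\ |F|\le j|f|\text{ on }D\cap\{|z|<1/j\}\},\qquad j=1,2,\dots,$$
are closed, convex and symmetric, and they cover $\mathcal H_I$. By Baire's theorem, one of them contains a ball $\{\|F\|\le r\}$ with $r>0$. Since $\sqrt{K(z)}$ is the supremum of $|F(z)|$ over the unit ball of $\mathcal H_I$, we get $K\le(j/r)^2|f|^2$ near $o$. ∎

The ring $\mathcal O_o$ is Noetherian, so the ideal generated by all the $e_k$ is generated by some $e_1,\dots,e_{k_0}$. Ideals of $\mathcal O_o$ are closed under uniform convergence on a neighbourhood of $o$. This is Cartan's closure theorem, which is also the reason $\mathcal H_I$ is closed. So the ideal $(e_1,\dots,e_{k_0})$ contains the germ of every $F\in\mathcal H_I$, and Lemma 4 gives (1).

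### 3.3. Convergence of weighted norms

**Corollary 5** ([GLZ, Corollary 1.2]). *Let $\varphi_j$ be negative psh functions on $D$ that converge to $\varphi$ in measure, and suppose that $\mathscr I(\varphi_j)_o\subset I:=\mathscr I(\varphi)_o$. Let $F_j\in\mathcal O(D)$ converge locally uniformly to $F$, with $(F_j,o)\in I$. Then*
$$|F_j|^2e^{-\varphi_j}\to|F|^2e^{-\varphi}\quad\text{in }L^1\text{ on a neighbourhood of }o.$$
*Moreover, there is $\varepsilon_0>0$ such that $\mathscr I((1+\varepsilon_0)\varphi_j)_o=\mathscr I(\varphi_j)_o=I$ for all large $j$.*

*Proof.* Shrink $D$ to a small ball about $o$. We may then assume that $F_j\to F$ in $\mathcal H_I$, and that $I$ has generators $f=(f_1,\dots,f_N)$, holomorphic on $D$, with $\int_D|f|^2e^{-\varphi}<\infty$. By Lemma 4, $K\le C_0|f|^2$ on a neighbourhood $U\Subset D$ of $o$.

Put $M(t)=C_0\int_{\{\varphi\le-t\}}|f|^2$. As in Berndtsson's proof of openness [B], we integrate over the level $t$:
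$$\int_0^\infty e^tM(t)\,dt=C_0\int_D|f|^2(e^{-\varphi}-1)<\infty .$$
Let $0<\eta<1/12$. Since $\int_1^\infty dt/t=\infty$, there is $t\ge1$ with $te^tM(t)<\eta$. Convergence in measure gives
$$\limsup_{j\to\infty}\ C_0\int_{\{\varphi_j<-t\}}|f|^2\le M(t).$$
Theorem 3 with $\varepsilon=1/t$ therefore yields, for large $j$,
$$\int_UK(e^{-\varphi_j}-e^t)_+\le\frac\eta{1-2e\eta}\le2\eta .$$
The same bound holds with $\varphi$ in place of $\varphi_j$.

Write $e^{-\varphi_j}=\min(e^{-\varphi_j},e^t)+(e^{-\varphi_j}-e^t)_+$, and likewise for $\varphi$. By bounded convergence,
$$|F_j|^2\min(e^{-\varphi_j},e^t)\to|F|^2\min(e^{-\varphi},e^t)\quad\text{in }L^1(U).$$
Also $|F_j|^2\le BK$ and $|F|^2\le BK$, where $B=\sup_j\|F_j\|^2$. Hence
$$\limsup_{j\to\infty}\int_U\Big||F_j|^2e^{-\varphi_j}-|F|^2e^{-\varphi}\Big|\le4B\eta .$$
Since $\eta$ is arbitrarily small, the first assertion follows.

Taking $F_j=F=f_k$ for each $k$ shows that $\mathscr I(\varphi_j)_o=I$ for large $j$. If the last assertion failed, there would be indices $j_l\ge l$ with $\mathscr I((1+1/l)\varphi_{j_l})_o\ne I$ for every $l$. But the sequence $(1+1/l)\varphi_{j_l}$ satisfies the hypotheses of the corollary, so this contradicts what we have just shown. ∎

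For the constant sequence $\varphi_j=\varphi$, the last assertion is the strong openness theorem of [GZ1].
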